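\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\lo}[1]{\mathbf{#1}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\cl}[1]{\texttt{#1}}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\md}{{\bigcirc}}

\title{Complexity of the equivalential fragment of intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that intuitionistic propositional logic remains \cl{PSPACE}--complete when $\eqv$ is the
only connective. For every intermediate logic, the $\eqv$--fragment is in \cl{coRP} if the logic has
depth at most two, and is \cl{coNP}--hard otherwise. We also prove that the modal logics $\lo{K4}$
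and $\lo{GL}$ remain \cl{PSPACE}--complete when the only Boolean connective is $\eqv$, or
exclusive or.
\end{abstract}

\section*{Introduction}

Statman \cite{statman} proved that intuitionistic propositional logic $\IPC$ is
\cl{PSPACE}--complete, and that so is its implicational fragment. Hardness survives strong syntactic
restrictions. Rybakov \cite{rybakov} proved it for formulas in two variables, and Schubert, Urzyczyn
and Zdanowski \cite{suz} for implicational formulas of order three. In modal logic the basic results
are due to Ladner \cite{ladner}. Hemaspaandra, Schnoor and Schnoor \cite{hss} classified the
fragments of $\lo{K}$ and $\lo{KD}$ obtained by restricting the Boolean connectives. They showed in
particular that the \emph{affine} fragments, where only exclusive or and constants are allowed, are
decidable in polynomial time. For $\lo{K4}$ the affine case is listed as open in the recent survey
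\cite[Section 4.5]{fragments}.

A formula is \emph{equivalential} if its only connective is $\eqv$. By a theorem of Le\'sniewski
\cite{lesniewski}, such a formula is a classical tautology iff each variable occurs in it an even
number of times. The equivalential fragment of $\IPC$ is much richer, since $\eqv$ is no longer
associative. It was axiomatized by Tax \cite{tax}. Its algebraic counterpart, the variety of
equivalential algebras, was introduced by Kabzi\'nski and Wro\'nski \cite{kw}; for the structure of
these algebras see S\l omczy\'nska \cite{slom96,slom08}. The lower bounds mentioned above do not
apply to this fragment, because neither implication nor conjunction is definable from $\eqv$. To our
knowledge its complexity has not been determined before.

We prove that the equivalential fragment of $\IPC$ is \cl{PSPACE}--complete. We then obtain a
dichotomy for the equivalential fragments of all intermediate logics, and settle the affine case
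for $\lo{K4}$ and $\lo{GL}$. Our starting point is the operation $A\mapsto(A\eqv B)\eqv B$, a
standard tool in the theory of equivalential algebras \cite{kw,slom96}. We use it to simulate a
classical modality and to eliminate hypotheses. We also borrow the naming of subformulas by new
variables from \cite{statman}, the encoding of quantified Boolean formulas by trees from
\cite{ladner}, and random hashing from Valiant and Vazirani \cite{vv}.

\section{Preliminaries}

Equivalential formulas are given by
\[A::=p\,|\,A\eqv A,\]
where $p$ is a propositional variable. We write $AB$ for $A\eqv B$ and associate to the left, so
$ABB$ is $(A\eqv B)\eqv B$. In all decision problems formulas are written as strings, without
sharing of subformulas. Hardness refers to polynomial--time many--one reductions.

A \emph{frame} is a finite nonempty partial order $(W,\le)$. A \emph{model} is a frame in which
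every variable is assigned an upward closed set of worlds where it holds. The formula $AB$ holds at
$w$ iff $A$ and $B$ have the same truth value at every $v\ge w$. The logic $\IPC$ is sound and
complete for these models. An \emph{intermediate logic} is a consistent extension $L$ of $\IPC$, in
the full language, closed under substitution and modus ponens. We denote by $L^{\eqv}$ the set of
equivalential formulas in $L$. For the standard facts on intermediate and modal logics see
\cite{cz}.

Fix a model. We say that $A$ is \emph{alive} at $w$ if $A$ holds at every $v>w$. Let $c(A)$ be the
set of worlds at which $A$ is alive but fails, i.e.\ the set of maximal worlds at which $A$ fails.
Then $c(A)$ is an antichain, and:
\begin{itemize}
\item $A$ fails at $w$ iff $w\le v$ for some $v\in c(A)$;
\item $A$ is not alive at $w$ iff $w<v$ for some $v\in c(A)$.
\end{itemize}
Conversely, if $X$ is an antichain and $A$ fails exactly on the downward closure of $X$, then
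$c(A)=X$.

The next lemma puts into Kripke terms a method of calculation familiar from the representation
theory of equivalential algebras \cite{slom96,slom08}.

\begin{lemma}\label{calc}
The following hold in every model:
\begin{enumerate}
\item[(a)] $c(ABB)=\{w\in c(A): B\text{ is alive at }w\}$;
\item[(b)] if $c(A)\cup c(B)$ is an antichain, then $c(AB)$ is the symmetric difference of $c(A)$
and $c(B)$;
\item[(c)] $c(A(ABB))=\{w\in c(A): B\text{ is not alive at }w\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y$ be the set on the right. It is an antichain. If $w\in Y$, then $A$ and $B$ hold strictly
above $w$ and $A$ fails at $w$. So $AB$ holds at $w$ iff $B$ fails at $w$, and therefore $ABB$ fails
at $w$.

It remains to show that if $AB$ and $B$ differ at $v$, then $v\le w$ for some $w\in Y$. Suppose that
$B$ holds at $v$ and $AB$ fails there. Then $A$ fails at $v$, and any $w\in c(A)$ with $w\ge v$
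belongs to $Y$. Suppose that $AB$ holds at $v$ and $B$ fails there. Then $A$ and $B$ agree at all
worlds $u\ge v$, so any $w\in c(B)$ with $w\ge v$ belongs to $c(A)$, and hence to $Y$.

(b) Let $Y$ be the symmetric difference. Since $c(A)\cup c(B)$ is an antichain, $A$ and $B$ differ
at every world of $Y$. Conversely, suppose they differ at $v$, say $A$ fails and $B$ holds. Then any
$w\in c(A)$ with $w\ge v$ lies outside $c(B)$, and so belongs to $Y$.

(c) By (a) we have $c(ABB)\subseteq c(A)$, so (b) applies.
\end{proof}

\section{\cl{PSPACE}--completeness}

We will reduce satisfiability in the modal logic $\lo{K}$, which is \cl{PSPACE}--complete
\cite{ladner}, to the complement of $\IPC^{\eqv}$. The reduction has two steps. The first produces a
formula which may be exponentially long but has few distinct subformulas. The second makes it short.
We describe both steps before verifying them.

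Let $\varphi$ be a modal formula of modal depth $d$, built using $\neg$, $\wedge$ and $\Diamond$.
For each $i\le d$ take a new variable $r_i$, and a new variable $q_i$ for every variable $q$ of
$\varphi$. For a subformula $\psi$ of modal depth at most $d-i$ and an equivalential formula $A$,
define:
\[
\begin{array}{rcl}
T_i(q,A)&=&A\,q_i\,q_i,\\[2pt]
T_i(\neg\psi,A)&=&A\;T_i(\psi,A),\\[2pt]
T_i(\psi\wedge\chi,A)&=&T_i(\chi,T_i(\psi,A)),\\[2pt]
T_i(\Diamond\psi,A)&=&A(ABB),\quad\text{where }B=T_{i+1}(\psi,r_{i+1}).
\end{array}
\]
Put $T(\varphi)=T_0(\varphi,r_0)$. There is one recursive call for each occurrence of a subformula
of $\varphi$, and each call creates at most three compound subformulas. Thus $T(\varphi)$ can be
computed in polynomial time as a directed acyclic graph.

For the second step, let $C$ be any equivalential formula. Take a new variable $n_E$ for each
compound subformula $E$ of $C$, and put $n_p=p$ for variables $p$. Let $H_1,\dots,H_m$ list the
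formulas $n_E(n_{E_1}n_{E_2})$, where $E=E_1E_2$ ranges over the compound subformulas of $C$. With
one more new variable $y$, put
\[C^\circ=y\,(y\,n_C\,n_C)\,H_1H_1\,H_2H_2\cdots H_mH_m.\]
This formula has $6m+4$ occurrences of variables. Hence $T(\varphi)^\circ$ can be written as a
string in time polynomial in the length of $\varphi$.

To verify the first step, we associate a modal model $\mathcal M^*$ with every model $\mathcal M$.
Its worlds are the pairs $(i,w)$ with $i\le d$ and $w\in c(r_i)$. The successors of $(i,w)$ are its
worlds $(i+1,v)$ with $w<v$. A variable $q$ is true at $(i,w)$ iff $q_i$ is alive at $w$.

\begin{lemma}\label{sim}
If $\psi$ has modal depth at most $d-i$ and $c(A)\subseteq c(r_i)$, then
\[c(T_i(\psi,A))=\{w\in c(A):\mathcal M^*,(i,w)\models\psi\}.\]
\end{lemma}
\begin{proof}
We use induction on $\psi$, for all $i$ and $A$. The case of a variable is Lemma~\ref{calc}(a). The
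case of negation follows from the induction hypothesis and Lemma~\ref{calc}(b). For a conjunction,
apply the induction hypothesis twice.

Consider $\Diamond\psi$, and let $B=T_{i+1}(\psi,r_{i+1})$. By the induction hypothesis, $c(B)$
consists of those $v\in c(r_{i+1})$ for which $\psi$ is true at $(i+1,v)$. So, for $w\in c(A)$, the
formula $B$ is not alive at $w$ iff $\Diamond\psi$ is true at $(i,w)$. Now apply
Lemma~\ref{calc}(c).
\end{proof}

\begin{lemma}\label{step1}
The following are equivalent:
\begin{enumerate}
\item $\varphi$ is satisfiable in $\lo K$;
\item $T(\varphi)\notin\IPC$.
\end{enumerate}
If they hold and $d=0$, then $T(\varphi)$ is refutable on the two--element chain.
\end{lemma}
\begin{proof}
If $T(\varphi)$ fails in $\mathcal M$, then $c(T(\varphi))\neq\emptyset$, and by Lemma~\ref{sim}
the formula $\varphi$ is true at some world of $\mathcal M^*$.

Conversely, a satisfiable $\varphi$ is true at the root of a finite tree model of height at most
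$d$. Let $W_i$ be the set of nodes at distance $i$ from the root. Order the tree with the root at
the bottom, and for every node $w$ add a new maximal world $w'$ immediately above $w$. Let $r_i$
fail exactly on the downward closure of $W_i$. Let $q_i$ fail exactly on the downward closure of
\[\{w':w\in W_i\text{ and }q\text{ is false at }w\}.\]
In the resulting model $\mathcal M$ we have $c(r_i)=W_i$. For $w\in W_i$, the variable $q_i$ is
alive at $w$ iff $q$ is true at $w$. For $w\in W_i$ and $v\in W_{i+1}$, we have $w<v$ iff $v$ is a
child of $w$. So $\mathcal M^*$ is isomorphic to the tree model, and by Lemma~\ref{sim} the root
belongs to $c(T(\varphi))$. If $d=0$, the frame of $\mathcal M$ is a chain $w<w'$.
\end{proof}

\begin{lemma}\label{step2}
If $C\in\IPC$, then $C^\circ\in\IPC$. If $C$ is refutable on a frame, then $C^\circ$ is refutable
on that frame extended by a new least world.
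\end{lemma}
\begin{proof}
By Lemma~\ref{calc}(c) and $m$ applications of Lemma~\ref{calc}(a), in every model we have
\begin{equation}\label{circ}
c(C^\circ)=\{w\in c(y): n_C\text{ is not alive at }w,\text{ and }H_1,\dots,H_m
\text{ are alive at }w\}.
\end{equation}
Suppose $w\in c(C^\circ)$. All the $H_j$ hold on the upward closed set $\{v:v>w\}$. By induction on
$E$, the formulas $n_E$ and $E$ agree on this set. As $n_C$ fails somewhere in it, so does $C$. This
proves the first claim.

Now take a model refuting $C$. Let each $n_E$ hold exactly where $E$ holds, and let $y$ hold
everywhere. Then the $H_j$ hold everywhere and $n_C$ fails somewhere. Add a least world at which all
variables fail. By (\ref{circ}), this world belongs to $c(C^\circ)$.
\end{proof}

\begin{theorem}\label{main}
The decision problem for $\IPC^{\eqv}$ is \cl{PSPACE}--complete.
\end{theorem}
\begin{proof}
By Lemmas \ref{step1} and \ref{step2}, $\varphi$ is unsatisfiable in $\lo K$ iff
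$T(\varphi)^\circ\in\IPC$. This gives the lower bound.

For the upper bound, note that for every intermediate logic $L$ we have $C\in L$ iff
$(H_1\wedge\dots\wedge H_m\to n_C)\in L$. In the latter formula $\eqv$ can be expressed by $\to$ and
$\wedge$ at linear cost. So $L^{\eqv}$ reduces to $L$, and $\IPC$ is in \cl{PSPACE} \cite{statman}.
\end{proof}

Equivalential algebras are the algebras satisfying the identities $xxy=y$, $xyzz=xz(yz)$ and
$xy(xzz)(xzz)=xy$. An identity $A=B$ holds in all of them iff $AB\in\IPC$ \cite{kw}. Let $\lo{KC}$
be the logic $\IPC+(\neg p\vee\neg\neg p)$.

\begin{corollary}
\mbox{}
\begin{enumerate}
\item The equational theory of equivalential algebras is \cl{PSPACE}--complete.
\item If an intermediate logic $L$ is contained in $\lo{KC}$ or has the disjunction property, then
$L^{\eqv}$ is \cl{PSPACE}--complete.
\item The fragment of $\IPC$ given by a subset of $\{\wedge,\vee,\to,\eqv,\neg,\bot\}$ is
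\cl{PSPACE}--complete if the subset contains $\to$ or $\eqv$, and is in \cl{coNP} otherwise.
\end{enumerate}
\end{corollary}
\begin{proof}
For 1, observe that $A\in\IPC$ iff the identity $A=pp$ holds.

In 2 we have $L^{\eqv}=\IPC^{\eqv}$. Indeed, adding to a model a greatest world at which all
variables hold does not affect equivalential formulas, and gives a frame for $\lo{KC}$. An
intermediate logic with the disjunction property has the same disjunction--free theorems as $\IPC$,
by a theorem of Minari and Zakharyaschev (see \cite[Chapter 15]{cz}).

The first half of 3 follows from \cite{statman} and Theorem~\ref{main}; the naming of subformulas
works for all the connectives. Now suppose that $\to$ and $\eqv$ are absent. A conjunction is
provable iff both conjuncts are, a disjunction iff some disjunct is, and a negation iff it is a
classical tautology. Variables and $\bot$ are unprovable. So provability is a monotone Boolean
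combination of \cl{coNP} conditions.
\end{proof}

\section{Intermediate logics}

Let $\lo{BD}_2$ be the logic of the frames with no three--element chain, and let $\lo G_n$ be the
$n$--valued G\"odel logic, i.e.\ the logic of the chain with $n-1$ worlds. Let $\mathfrak F_k$ be
the frame consisting of a root and $k$ pairwise incomparable worlds above it. We use two standard
facts about an intermediate logic $L$ (see \cite{hosoi,hosoi-ono,cz}):
\begin{enumerate}
\item[(I)] if $\lo{BD}_2\not\subseteq L$, then $L\subseteq\lo G_4$;
\item[(II)] if $\lo{BD}_2\subseteq L$, then either $L$ is the logic of $\mathfrak F_k$ for some
$k\ge0$, or $L=\lo{BD}_2$, which is the logic of all the frames $\mathfrak F_k$.
\end{enumerate}

We first extend Le\'sniewski's criterion to the frames $\mathfrak F_k$. Let $A$ be an equivalential
formula in $p_1,\dots,p_n$. To each subformula $E$ assign a linear form $\ell_E$ on $\F^n$, by
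$\ell_{p_j}(x)=x_j$ and $\ell_{E_1E_2}=\ell_{E_1}+\ell_{E_2}$. For an occurrence $o$ of a variable in
$A$, let $V_o$ be the intersection of the kernels of the forms $\ell_E$, where $E$ runs through the
subformulas on the path from $o$ to $A$ in the syntax tree, both ends included.

\begin{lemma}\label{fork}
For $k\ge1$ the following are equivalent:
\begin{enumerate}
\item $A$ is valid on $\mathfrak F_k$;
\item $\ell_A=0$, and for all $j\le n$ and $x^1,\dots,x^k\in\F^n$, the number of occurrences $o$ of
$p_j$ with $x^1,\dots,x^k\in V_o$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a model on $\mathfrak F_k$. Describe its $i$th maximal world by the vector $x^i$ with
$x^i_j=1$ iff $p_j$ fails there. A subformula $E$ fails at this world iff $\ell_E(x^i)=1$. So
$\ell_A=0$ is necessary for validity, and we assume it from now on.

Let $\alpha(E)\in\F$ be $1$ iff $E$ is alive at the root, i.e.\ iff all the $x^i$ lie in the kernel
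of $\ell_E$. Let $\varepsilon(E)\in\F$ be $1$ iff the root belongs to $c(E)$. We claim that
\begin{equation}\label{rec}
\varepsilon(E_1E_2)=\alpha(E_1E_2)\cdot\big(\varepsilon(E_1)+\varepsilon(E_2)\big).
\end{equation}
If $E_1E_2$ is not alive at the root, both sides are $0$. Otherwise $E_1$ and $E_2$ agree at the
maximal worlds, so either both are alive at the root or neither is. If both are, then $E_1E_2$ fails
at the root iff exactly one of them does. If neither is, then both fail at the root, $E_1E_2$ holds
there, and again both sides are $0$.

Let $N_j$ be the number in condition 2. Since $\varepsilon(p_j)=\alpha(p_j)\varepsilon(p_j)$,
unfolding (\ref{rec}) gives
\[\varepsilon(A)=\sum_{j}N_j\,\varepsilon(p_j)\quad\text{in }\F.\]
As $\ell_A=0$, the model refutes $A$ iff $\varepsilon(A)=1$. So 2 implies 1.

Conversely, suppose $N_j$ is odd for some $j$ and $x^1,\dots,x^k$. Use these vectors for the maximal
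worlds. Then $p_j$ holds at all of them. Let $p_j$ fail at the root, and let every other variable
hold at the root iff it holds at all maximal worlds. Then $p_j$ is the only variable with
$\varepsilon=1$, so $\varepsilon(A)=1$.
\end{proof}

\begin{lemma}\label{odd}
The following problem is in \cl{RP}: given subspaces $U_1,\dots,U_s$ of $\F^N$, specified by linear
equations, is there a vector that lies in an odd number of them?
\end{lemma}
\begin{proof}
Let $S$ be the set of such vectors. For any affine subspace $Z$ we have
\[|S\cap Z|\equiv\sum_i|U_i\cap Z|\pmod 2,\]
and the right side can be computed by Gaussian elimination. For each $m=1,\dots,N+1$, choose a
uniformly random affine map $h:\F^N\to\F^m$ and put $Z=h^{-1}(0)$. Accept if $|S\cap Z|$ is odd for
some $m$.

If $S$ is empty, we never accept. Otherwise we argue as in \cite{vv}. For some $m$ the number
$\mu=2^{-m}|S|$ satisfies $1/4<\mu\le1/2$. The events $h(x)=0$, for $x\in S$, are pairwise
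independent and have probability $2^{-m}$. So exactly one of them occurs with probability at least
$\mu(1-\mu)\ge3/16$. Four independent runs raise the acceptance probability above $1/2$.
\end{proof}

\begin{theorem}\label{dich}
Let $L$ be an intermediate logic. If $\lo{BD}_2\subseteq L$, then $L^{\eqv}$ is in \cl{coRP}.
Otherwise $L^{\eqv}$ is \cl{coNP}--hard. Moreover, $\lo{BD}_2^{\eqv}$ is in \cl{P}.
\end{theorem}
\begin{proof}
Suppose $\lo{BD}_2\not\subseteq L$, and let $\varphi$ be a Boolean formula, so that $d=0$. We apply
Lemmas \ref{step1} and \ref{step2}. If $\varphi$ is unsatisfiable, then
$T(\varphi)^\circ\in\IPC\subseteq L$. If $\varphi$ is satisfiable, then $T(\varphi)^\circ$ is
refutable on the three--element chain, and by (I) it is not in $L$. So $L^{\eqv}$ is
\cl{coNP}--hard.

Suppose $L$ is the logic of $\mathfrak F_k$. For $k=0$ it is enough to test whether $\ell_A=0$. For
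$k\ge1$ we test condition 2 of Lemma~\ref{fork}. For each $j$ this is the complement of an instance
of Lemma~\ref{odd}, with the subspaces $(V_o)^k$ of $\F^{nk}$. So $L^{\eqv}$ is in \cl{coRP}.

By (II), only $L=\lo{BD}_2$ remains. We claim that $A\in\lo{BD}_2$ iff $\ell_A=0$ and, for each
$j$, every subspace equals $V_o$ for an even number of occurrences $o$ of $p_j$. This can be checked
in polynomial time, and by Lemma~\ref{fork} it is sufficient. For necessity, suppose that for some
$j$ a subspace appears an odd number of times. Take a maximal such subspace $V$ and vectors
$x^1,\dots,x^k$ spanning it, with $k\ge1$. Then the number of occurrences $o$ of $p_j$ with
$V\subseteq V_o$ is odd, so $A$ is not valid on $\mathfrak F_k$.
\end{proof}

G\"odel--Dummett logic and the logics $\lo G_n$ are in \cl{coNP}. Using the reduction of $L^{\eqv}$
to $L$ from the proof of Theorem~\ref{main}, we get the following.

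\begin{corollary}
The equivalential fragments of G\"odel--Dummett logic and of $\lo G_n$, for $n\ge4$, are
\cl{coNP}--complete. That of $\lo G_3$ is not, unless $\cl{NP}=\cl{RP}$.
\end{corollary}

\section{Affine fragments of $\lo{K4}$ and $\lo{GL}$}

From now on the connectives are classical, and $\oplus$ is exclusive or. Models are Kripke models
with a transitive accessibility relation $R$. The logic $\lo{K4}$ is complete for these models, and
$\lo{GL}$ is sound for the finite irreflexive ones. The usual translation of $\IPC$ into these
logics uses $A\wedge\Box A$, which is not an affine formula, so we need a separate construction. As
before, we first encode a hard problem by hypotheses and then eliminate them.

Let $\Theta=Q_1x_1\dots Q_nx_n\,\psi$ be a quantified Boolean formula, where $n\ge1$ and $\psi$ is a
conjunction of clauses of three literals. Deciding its truth is \cl{PSPACE}--complete. We use
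variables $t$, $e$, $a_1,\dots,a_n$, a variable $b_i$ for each existential $x_i$, and variables
$y_C,z_C$ for each clause $C$. The variable $t$ stands in for the constant $\top$. Put $X_i=a_i$ if
$x_i$ is universal, and $X_i=a_i\oplus b_i$ if it is existential. For literals put $x_i^*=X_i$ and
$(\neg x_i)^*=t\oplus X_i$. Let $h_i=n+2-i$. We call the following formulas \emph{constraints}; they
are intended to be false.
\begin{enumerate}
\item[(G1)] $\Diamond u\oplus\Diamond(t\oplus u)\oplus\Diamond t\oplus\Diamond^{h_i}t$, for each $i$
and $u=a_i$, and also for $u=b_i$ if $x_i$ is existential;
\item[(G2)] $\Diamond e\oplus\Diamond t$ and $\Diamond(e\oplus a_i)\oplus\Diamond t$, for each $i$;
\item[(G3)] $\Diamond^{h_i}a_i\oplus\Diamond^{h_i}t$ and
$\Diamond^{h_i}(t\oplus a_i)\oplus\Diamond^{h_i}t$, for each universal $x_i$;
\item[(G4)] $\Diamond y_C\oplus\Diamond\lambda_1^*$, $\Diamond z_C\oplus\Diamond\lambda_2^*$ and
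$\Diamond(t\oplus y_C\oplus z_C)\oplus\Diamond\lambda_3^*$, for each clause
$C=\lambda_1\vee\lambda_2\vee\lambda_3$.
\end{enumerate}
By transitivity, $\Diamond^{k+1}t$ implies $\Diamond^kt$ for $k\ge1$. We say that a world has
\emph{rank} $k\ge1$ if $\Diamond^kt$ is true and $\Diamond^{k+1}t$ is false at it.

\begin{lemma}\label{qbf}
The following are equivalent:
\begin{enumerate}
\item $\Theta$ is true;
\item for each $N\ge n+1$ there is a finite irreflexive transitive tree model of height $N$, in
which $t$ is true everywhere and the constraints are false everywhere;
\item there is a transitive model with a world of rank $n+1$, in which the constraints are false
everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $N=n+1$ shows that 2 implies 3.

Assume 1, and fix a winning strategy for the existential player. Each string
$\sigma\in\{0,1\}^n$ determines an assignment $\xi^\sigma$ satisfying $\psi$: a universal $x_i$
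gets the value $\sigma_i$, and an existential $x_i$ gets the value given by the strategy, which
depends only on $\sigma_1,\dots,\sigma_{i-1}$. Take the tree of binary strings of length at most
$n$. Give each string of length $n$ three children, which are the leaves, and put a chain of $N-n-1$
nodes below the empty string. Let $R$ lead from a node to its proper descendants. The height of a
node is its distance to the leaves; a string of length $j$ has height $n+1-j$.

At the three leaves above $\sigma\in\{0,1\}^n$ the valuation is as follows. The variable $t$ is true
at all of them, and $e$ at the first only. The variable $a_i$ has the value $\sigma_i$, and $b_i$
has the value $\sigma_i\oplus\xi^\sigma(x_i)$. Thus $X_i$ has the value $\xi^\sigma(x_i)$. For a
clause $C$, note that $y_C$ and $z_C$ can be chosen so that any prescribed one of the formulas
$y_C$, $z_C$, $t\oplus y_C\oplus z_C$ is the only true one. At the $j$th leaf choose the $j$th
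formula if $\xi^\sigma$ satisfies $\lambda_j$. Otherwise choose the formula corresponding to some
literal of $C$ that $\xi^\sigma$ satisfies. Finally, let every inner node copy the valuation of some
leaf above it.

For a Boolean formula $\beta$ and $k\ge1$, the formula $\Diamond^k\beta$ is now true at $w$ iff $w$
has height at least $k$ and $\beta$ is true at a leaf above $w$. In particular, all constraints are
false at the leaves. The constraints (G2) and (G4) are false at height $1$ by construction, and
hence at all greater heights. A variable $a_i$ or $b_i$ takes both values on the leaves above $w$
iff $w$ has height at least $h_i$. Therefore (G1) and (G3) are false as well. This proves 2.

Assume 3. By (G2), if $t$ is false at all successors of a world, then so are $e$ and $e\oplus a_i$,
and hence so are $a_i$ and $t\oplus a_i$. Consequently, for $k\ge1$,
\begin{equation}\label{below}
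\text{each of }\Diamond^ka_i\text{ and }\Diamond^k(t\oplus a_i)\text{ implies }\Diamond^kt
\text{ at every world.}
\end{equation}
Let $w$ have rank $k\le n+1$, and let $i\le n+1-k$, i.e.\ $k<h_i$. For $u$ as in (G1), exactly one
of $\Diamond u$ and $\Diamond(t\oplus u)$ is true at $w$. So $u$ is false at all successors of $w$,
or agrees with $t$ at all of them. The same alternative then holds for $X_i$, and the two cases
exclude each other because $\Diamond t$ is true at $w$. Put $\xi_w(x_i)=0$ in the first case and
$\xi_w(x_i)=1$ in the second.

We show by induction on $k$ that $\xi_w$ satisfies the formula obtained from $\Theta$ by removing
its first $n+1-k$ quantifiers. For $k=n+1$ this is statement 1.

Let $k=1$ and let $C$ be a clause. At a successor of $w$ where $t$ is true, at least one of $y_C$,
$z_C$, $t\oplus y_C\oplus z_C$ is true. By (G4), some $\Diamond\lambda_j^*$ is true at $w$. So
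$\xi_w$ satisfies $\lambda_j$.

Let $k\ge2$ and $i=n+2-k$, so that $h_i=k$. Some successor $v$ of $w$ satisfies $\Diamond^{k-1}t$.
Every such $v$ has rank $k-1$, and by transitivity $\xi_v$ extends $\xi_w$ by a value for $x_i$. If
$x_i$ is existential, the induction hypothesis for $v$ suffices. If $x_i$ is universal, (G3) gives
successors $v_1$ and $v_0$ satisfying $\Diamond^{k-1}a_i$ and $\Diamond^{k-1}(t\oplus a_i)$,
respectively. By (\ref{below}) both have rank $k-1$. By transitivity, $\xi_{v_1}(x_i)=1$ and
$\xi_{v_0}(x_i)=0$. Apply the induction hypothesis to both.
\end{proof}

Next we combine the constraints $g_1,\dots,g_m$ into one formula. Let $\md$ be either $\Diamond$ or
$\Box$, and let $\bot$ abbreviate $t\oplus t$.
\begin{itemize}
\item If $\md=\Diamond$, put $\alpha_0=\bot$, $\beta_0=\Diamond^{n+1}t\oplus\Diamond^{n+2}t$ and
$g'_k=g_k$.
\item If $\md=\Box$, put $\alpha_0=\Box^{n+1}\bot$, $\beta_0=\Box^{n+2}\bot$ and
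$\tau=\Box^{n+m+3}\bot$. Obtain $g'_k$ from $g_k$ by replacing $t$ with $\tau$ and, from the inside
out, each $\Diamond\gamma$ with $\tau\oplus\Box(\tau\oplus\gamma)$. In a model where $t$ and $\tau$
are true everywhere, $g_k'$ agrees with $g_k$.
\end{itemize}
In both cases define, for $1\le k\le m$,
\[\alpha_k=g'_k\oplus\md\alpha_{k-1},\qquad\beta_k=g'_k\oplus\md\beta_{k-1},\qquad
\Phi=\md\alpha_m\oplus\md\beta_m.\]
The formula $\Phi$ uses only $\oplus$ and $\md$. It consists of $\alpha_0$, $\beta_0$ and two copies
of each $g_k'$, so it can be computed in polynomial time.

\begin{lemma}\label{fold}
The following are equivalent:
\begin{enumerate}
\item $\Theta$ is true;
\item $\Phi$ is true at some world of a finite irreflexive transitive model;
\item $\Phi$ is true at some world of a transitive model.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume 1, and take the tree from Lemma~\ref{qbf} with $N=n+m+2$. In it $\tau$ is true everywhere,
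and all the $g'_k$ are false everywhere. So $\Phi$ agrees with
$\md^{m+1}\alpha_0\oplus\md^{m+1}\beta_0$. At the root the first summand is false and the second is
true, for either choice of $\md$. Thus 2 holds, and 2 trivially implies 3.

Assume that $\Phi$ is true at $w_{m+1}$. Call the value false \emph{neutral} if $\md=\Diamond$, and
the value true neutral if $\md=\Box$. Then $\md\gamma$ is neutral at a world iff $\gamma$ is neutral
at all its successors. Hence, if $\md\alpha_k$ and $\md\beta_k$ differ at a world $w_{k+1}$, then
one of $\alpha_k,\beta_k$ is neutral at all successors of $w_{k+1}$, and the two differ at some
successor $w_k$. If $k\ge1$, it follows that $\md\alpha_{k-1}$ and $\md\beta_{k-1}$ differ at $w_k$.
In this way we get a chain $w_{m+1}Rw_mR\dots Rw_0$. Let $Z$ consist of $w_0$ and its successors. By
transitivity,
\begin{equation}\label{one}
\text{for each $k\le m$, one of $\alpha_k,\beta_k$ is neutral throughout $Z$.}
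\end{equation}

We know that $\alpha_0$ and $\beta_0$ differ at $w_0$. If $\md=\Diamond$, this means that $w_0$ has
rank $n+1$, and so $\beta_0$ is false at all successors of $w_0$. If $\md=\Box$, it means that the
longest $R$--path from $w_0$ has exactly $n+1$ steps. In both cases $\md\alpha_0$ and $\md\beta_0$
are neutral throughout $Z$.

Suppose $\md\alpha_{k-1}$ and $\md\beta_{k-1}$ are neutral throughout $Z$. Then on $Z$ each of
$\alpha_k,\beta_k$ is neutral exactly where $g_k'$ is false. By (\ref{one}), $g_k'$ is false
throughout $Z$. So $\alpha_k$ and $\beta_k$, and therefore $\md\alpha_k$ and $\md\beta_k$, are
neutral throughout $Z$. By induction, all the $g'_k$ are false throughout $Z$.

If $\md=\Diamond$, the submodel on $Z$ satisfies condition 3 of Lemma~\ref{qbf}. If $\md=\Box$, then
$\tau$ is true throughout $Z$, and the submodel satisfies that condition once we make $t$ true
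everywhere. So $\Theta$ is true.
\end{proof}

\begin{theorem}
Let $L$ be a normal modal logic with $\lo{K4}\subseteq L\subseteq\lo{GL}$, and let $\md$ be
$\Diamond$ or $\Box$. Then $L$--consistency of formulas built from variables using $\oplus$ and
$\md$ is \cl{PSPACE}--hard, and so is $L$--provability of formulas built from variables using $\eqv$
and $\md$. For $\lo{K4}$ and $\lo{GL}$ these problems are \cl{PSPACE}--complete.
\end{theorem}
\begin{proof}
By Lemma~\ref{fold}, $\Phi$ is $\lo{GL}$--consistent if $\Theta$ is true, and is
$\lo{K4}$--inconsistent otherwise. Replacing $\oplus$ with $\eqv$ and interchanging $\Diamond$ and
$\Box$ turns $\Phi$ into a formula equivalent to $\neg\Phi$ with all variables negated. This formula
is in $L$ iff $\Theta$ is false.

Both $\lo{K4}$ and $\lo{GL}$ are in \cl{PSPACE} \cite{ladner,cz}. To eliminate $\oplus$ and $\eqv$
at polynomial cost, name the subformulas by new variables, and assume $H\wedge\Box H$ for each
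defining equivalence $H$.
\end{proof}

One question left open is whether \cl{coRP} can be replaced by \cl{P} in Theorem~\ref{dich}. By the
proof of that theorem, a deterministic polynomial algorithm for the problem in Lemma~\ref{odd} would
suffice. It is also necessary, already for $\lo G_3$. Indeed, let $U_1,\dots,U_s$ be given, with $s$
even and positive (if $s$ is odd, the zero vector is a solution). Write the nontrivial equations of
$U_i$ as $\ell_{E_{i1}}=\dots=\ell_{E_{ir}}=0$, and put $B_i=pE_{i1}E_{i1}\cdots E_{ir}E_{ir}$ for a
new variable $p$. By Lemma~\ref{calc}, the formula $B_1B_2\cdots B_s$ is refutable on
$\mathfrak F_1$ iff some vector lies in an odd number of the $U_i$.

It would also be interesting to know exactly which intermediate logics have a \cl{PSPACE}--hard
equivalential fragment. Theorem~\ref{dich} locates only the boundary of \cl{coNP}--hardness.

\end{document}
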